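\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linear combinations of $\cA$-entire functions]
{An elementary proof of the Huang--Ng theorem on linear combinations of
$\cA$-entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Huang and Ng, which decides when a
linear combination of $\cA$-entire functions with small entire coefficients
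is again $\cA$-entire (Theorem \ref{thm:main}). The original proof rests on
Tsuji's characteristic, Rossi's half-plane form of Borel's theorem and an
inequality of Levin and Ostrovskii. We use instead Blaschke products, Cramer's
rule and Cauchy's estimates. Neither a lemma on the logarithmic derivative nor
a growth lemma is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

The study of the zeros of sums of exponentials goes back to Borel. In 1897, he
showed \cite{Bor} that a sum of two or more linearly independent zero-free
entire functions must have a zero. Nevanlinna \cite{Nev} later extended this
theorem to summands with few zeros. One may then ask where the zeros of such a
sum can lie. In 1988, Rossi \cite{Ros} obtained a version of Borel's theorem
for a half-plane. In 1996, Eremenko and Rubel \cite{ER} proved that the zero
set of a finite sum $\sum p_je^{g_j}$, with polynomials $p_j$ and entire
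$g_j$, is never an infinite subset of a ray, and their work was continued by
Ng and Yang \cite{NY}. More recently, Huang and Ng \cite{HN} treated sums whose
zeros are close to the real axis in the following sense (see
\cite[Chapter V]{Lev}).

\begin{definition}
An entire function $f\not\equiv0$ belongs to the class $\cA$, or is
\emph{$\cA$-entire}, if its zeros $z_k\ne0$, repeated according to
multiplicity, satisfy
\[
\sum_k\left|\im\frac1{z_k}\right|<\infty .
\]
\end{definition}

For a meromorphic function $f$ in $\C$ we use the standard notation of
\cite{Hay}: $N(r,f)$ is the counting function of the poles,
\[
m(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta,
\qquad T(r,f)=m(r,f)+N(r,f).
\]
Following \cite{HN}, let $\cM_k$ denote the field of those $f$ for which
$T(r,f)=o(r^k)$ as $r\to\infty$, a set of $r$ of finite measure being
excepted. Our purpose is to give a simpler proof of the main result of
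\cite{HN}.

\begin{theorem}[Huang--Ng {\cite[Theorem 1.2]{HN}}]\label{thm:main}
Suppose that $f_1,\dots,f_n\in\cA$ are linearly independent over $\cM_2$, that
$N(r,1/f_j)=o(r^2)$ for every $j$, and that $a_1,\dots,a_n\in\cM_1$ are
entire. Put
\[
F=a_1f_1+\dots+a_nf_n .
\]
Then $F$ is a nonzero $\cA$-entire function if and only if exactly one of the
coefficients $a_j$ is not identically zero and that coefficient is
$\cA$-entire.
\end{theorem}

Huang and Ng applied this theorem to $q$-difference, difference and
differential operators which preserve classes of Laguerre--P\'olya type, and
to the non-real zeros of differential polynomials.

\subsection{Comparison with earlier work}

The proof in \cite{HN}, which draws on \cite{ER,NY}, works with Tsuji's
characteristic \cite{Tsu} in each of the two half-planes. It bounds this
characteristic by Rossi's theorem, which depends on a half-plane lemma on the
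logarithmic derivative. It then returns to $m(r,\cdot)$ through an inequality
of Levin and Ostrovskii \cite{LO}. From that proof we keep the plan of treating
the half-planes separately and showing that a quotient lies in $\cM_2$, but
none of these tools.

The condition defining $\cA$ gives Blaschke's condition in each half-plane.
After mapping a half-plane onto the unit disc, we can therefore absorb all the
zeros into bounded factors, and we are left with an identity
$\sum b_je^{h_j}=b_0$ with small holomorphic coefficients. To differentiate
such an identity, estimate the derivatives of $h_j$ by $\re h_j$, and so bound
a quantity by its own logarithm, is Borel's idea \cite{Bor}. Solving the
differentiated system by determinants is also classical; see \cite{Nev}, and
for the disc see Cartan \cite{Car} and the recent paper \cite{EXZ}.

The simplification comes from measuring $\re h_j$ by its \emph{area integral}.
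The classical arguments estimate a function on one circle by its size on a
larger circle, and need a growth lemma to compare the two. With area integrals
the same disc appears on both sides of the estimate, and no growth lemma or
exceptional set arises. Moreover, area measure on the disc corresponds to the
weight $4|z+i|^{-4}$ on the upper half-plane. This leads directly to the
integral $\int^\infty m(t,\cdot)\,t^{-3}dt$, and accounts for the exponent $2$
in the theorem.

From Nevanlinna theory we need only two elementary facts
\cite[Chapter 1]{Hay}: $T(r,f)$ is nondecreasing in $r$, and for entire $f$
Poisson's formula gives
\begin{equation}\label{eq:poisson}
\max_{|z|\le r}\log|f(z)|\le 3\,T(R,f)\qquad(R\ge2r).
\end{equation}

\begin{remark}
The argument in \cite{HN} uses at one point the bound
$T(r,a_j)=O(r^\epsilon)$ with $\epsilon<1$, which is stronger than
$a_j\in\cM_1$. We do not need it. In fact our proof applies to all entire
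coefficients of order less than two: one replaces the majorant $1/|1-w|$
throughout by $|1-w|^{-\tau}$ with a suitable $\tau\in[1,2)$, which is still
integrable over the disc. Coefficients of order two cannot be allowed in
general, as $f_1=a_2=1$, $f_2=a_1=e^{z^2}$ shows.
\end{remark}

In Sect.~\ref{sec:lem} we prove two standard estimates and deduce from them a
lemma of Borel type in the disc. Sect.~\ref{sec:proof} contains the proof of
Theorem \ref{thm:main}.

\section{Some Lemmata}\label{sec:lem}

We write $\D_\rho=\{w:|w|<\rho\}$ and $\D=\D_1$, and we denote area measure by
$\sigma$.

\begin{lemma}\label{lem:mean}
If $u\not\equiv0$ is holomorphic in $\D$, then there is a constant $C$ such
that
\[
\int_{\D_\rho}\bigl|\log|u|\bigr|\,d\sigma
\le 2\int_{\D_\rho}\log^+|u|\,d\sigma+C\qquad(0<\rho<1).
\]
\end{lemma}

\begin{proof}
Write $u(w)=w^sv(w)$ with $v(0)\ne0$. By the sub-mean value inequality for
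$\log|v|$,
\[
\int_{\D_\rho}\log|u|\,d\sigma
\ge\pi\rho^2\log|v(0)|+s\int_{\D}\log|w|\,d\sigma\ge-C .
\]
Now use $\bigl|\log|u|\bigr|=2\log^+|u|-\log|u|$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
If $h$ is holomorphic in the disc $|\zeta-w|\le\delta$ and $k\ge1$, then
\[
|h^{(k)}(w)|\le\frac{(k+2)!}{\delta^{k+2}}
\int_{|\zeta-w|<\delta}|\re h|\,d\sigma .
\]
\end{lemma}

\begin{proof}
The Taylor expansion of $h$ at $w$ gives, for $0<t<\delta$,
\[
\pi t^k\,\frac{h^{(k)}(w)}{k!}
=\int_0^{2\pi}\bigl(\re h(w+te^{i\theta})\bigr)e^{-ik\theta}\,d\theta .
\]
Take absolute values, multiply by $t$ and integrate over $0<t<\delta$.
\end{proof}

The next lemma takes the place of Rossi's theorem.

\begin{lemma}\label{lem:borel}
Let $b_0,\dots,b_n$ and $h_1,\dots,h_n$ be holomorphic in $\D$, and suppose
that for some $K>0$,
\begin{equation}\label{eq:small}
\log|b_j(w)|\le\frac{K}{|1-w|}\qquad(w\in\D,\ 0\le j\le n).
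\end{equation}
If $b_1e^{h_1},\dots,b_ne^{h_n}$ are linearly independent over $\C$ and
\begin{equation}\label{eq:sum}
b_1e^{h_1}+\dots+b_ne^{h_n}=b_0,
\end{equation}
then each $\re h_j$ is integrable over $\D$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:sum}, we obtain the linear system
\[
\sum_{j=1}^n p_{kj}\,e^{h_j}=b_0^{(k)}\quad(0\le k<n),
\qquad\text{where}\quad p_{kj}=e^{-h_j}\bigl(b_je^{h_j}\bigr)^{(k)}.
\]
Its determinant $\Delta_0$ is $e^{-h_1-\dots-h_n}$ times the Wronskian of the
linearly independent functions $b_je^{h_j}$, so $\Delta_0\not\equiv0$. Let
$\Delta_j$ be the determinant obtained on replacing the $j$th column by the
right-hand sides. By Cramer's rule $\Delta_j=e^{h_j}\Delta_0$. Hence
$\Delta_j\not\equiv0$ and, almost everywhere,
\begin{equation}\label{eq:cramer}
\re h_j=\log|\Delta_j|-\log|\Delta_0|\qquad(1\le j\le n).
\end{equation}
Since $p_{0j}=b_j$ and $p_{k+1,j}=p_{kj}'+h_j'p_{kj}$, each of
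$\Delta_0,\dots,\Delta_n$ is a fixed polynomial in the functions $b_l^{(k)}$
with $0\le k<n$ and $h_l^{(k)}$ with $1\le k<n$.

For $0<\rho<1$ consider the finite quantity
\[
I(\rho)=\sum_{j=1}^n\int_{\D_\rho}|\re h_j|\,d\sigma .
\]
Below, $C$ denotes constants independent of $\rho$ and $w$. Given
$w\in\D_\rho$, put $\delta=(\rho-|w|)/2$. The disc $|\zeta-w|\le\delta$ lies
in $\D_\rho$, and on it $|1-\zeta|\ge|1-w|/2$, because $\delta\le|1-w|/2$.
Cauchy's estimate with \eqref{eq:small}, and Lemma \ref{lem:cauchy}, give
respectively
\[
|b_l^{(k)}(w)|\le\frac{k!}{\delta^{k}}\,e^{2K/|1-w|}\quad(k\ge0),
\qquad
|h_l^{(k)}(w)|\le\frac{(k+2)!}{\delta^{k+2}}\,I(\rho)\quad(k\ge1).
\]
Therefore, for $0\le j\le n$ and $w\in\D_\rho$,
\[
\log^+|\Delta_j(w)|\le
C\left(1+\log^+I(\rho)+\log\frac2{\rho-|w|}+\frac1{|1-w|}\right).
\]
The integrals over $\D_\rho$ of the last two terms in the bracket are at most
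$2\pi\int_0^1\log(2/t)\,dt$ and $4\pi$. Thus \eqref{eq:cramer} and Lemma
\ref{lem:mean} yield
\[
I(\rho)\le n\sum_{j=0}^n\int_{\D_\rho}\bigl|\log|\Delta_j|\bigr|\,d\sigma
\le C\bigl(1+\log^+I(\rho)\bigr).
\]
As $x/(1+\log^+x)\to\infty$ when $x\to\infty$, it follows that $I(\rho)$ is
bounded independently of $\rho$. Let $\rho\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A product of two nonzero entire functions is in $\cA$ exactly when both
factors are. This proves the ``if'' part, and reduces the ``only if'' part to
showing that no two coefficients can be nonzero. So discard the terms with
$a_j\equiv0$, and suppose that $n\ge2$ terms remain and that $f_0:=F$ is a
nonzero $\cA$-entire function. We shall prove that $g:=f_1/f_2$ lies in
$\cM_2$, contrary to the independence of $f_1,f_2$ over $\cM_2$.

The map $z=\varphi(w)=i(1+w)/(1-w)$ sends $\D$ onto the upper half-plane. Its
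inverse is $w=(z-i)/(z+i)$, and
\begin{equation}\label{eq:cayley}
1-|w|^2=\frac{4\im z}{|z+i|^2}\le4\left|\im\frac1z\right|,
\qquad d\sigma(w)=\frac{4\,d\sigma(z)}{|z+i|^4}.
\end{equation}
By the first relation, the zeros $w_k$ of each $f_j\circ\varphi$ satisfy
$\sum(1-|w_k|)<\infty$. Hence they are the zeros of a Blaschke product $B_j$,
with $|B_j|\le1$ in $\D$ \cite[Theorem 15.21]{Rud}, and we can write
\[
f_j\circ\varphi=B_je^{\psi_j}\qquad(0\le j\le n)
\]
with $\psi_j$ holomorphic in $\D$. Set
\[
b_0=B_0,\qquad b_j=(a_j\circ\varphi)B_j,\qquad h_j=\psi_j-\psi_0
\qquad(1\le j\le n).
\]

We check the hypotheses of Lemma \ref{lem:borel}. The identity
$\sum a_jf_j=f_0$ becomes \eqref{eq:sum}. The $a_j$ are nonzero elements of
$\cM_2$, so the functions $a_jf_j$ are linearly independent over $\C$, and
hence so are the functions $b_je^{h_j}=e^{-\psi_0}(a_jf_j)\circ\varphi$.
Finally, since $a_j\in\cM_1$, for every large $r$ there is $R\in[2r,3r]$ with
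$T(R,a_j)\le R$. By \eqref{eq:poisson}, $\log|a_j(z)|\le C(1+|z|)$ in $\C$.
This gives \eqref{eq:small}, because $1+|\varphi(w)|\le4/|1-w|$.

Thus $\re h_1$ and $\re h_2$ are integrable over $\D$. So is $\log|B_2|$, by
Lemma \ref{lem:mean}, and therefore so is
\[
\log^+|g\circ\varphi|\le|\re h_1|+|\re h_2|+\bigl|\log|B_2|\bigr| .
\]
By the second relation in \eqref{eq:cayley}, the function
$|z|^{-4}\log^+|g(z)|$ is integrable over $\{|z|>1,\ \im z>0\}$. The
hypotheses are unchanged by the substitution $z\mapsto-z$, so the same is true
in the lower half-plane. In polar coordinates this says that
\[
\int_1^\infty\frac{m(t,g)}{t^3}\,dt<\infty .
\]
Also $N(t,g)\le N(t,1/f_2)=o(t^2)$. Since $T(t,g)$ is nondecreasing,
\[
\frac{3\,T(r,g)}{8r^2}\le\int_r^{2r}\frac{T(t,g)}{t^3}\,dt
=\int_r^{2r}\frac{m(t,g)}{t^3}\,dt+\int_r^{2r}\frac{N(t,g)}{t^3}\,dt
\longrightarrow0
\]
as $r\to\infty$. Hence $g\in\cM_2$, which is the required contradiction. \qed

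\begin{thebibliography}{99}

\bibitem{Bor} \'E. Borel, Sur les z\'eros des fonctions enti\`eres,
\emph{Acta Math.} 20 (1897), 357--396.

\bibitem{Car} H. Cartan, Sur les syst\`emes de fonctions holomorphes \`a
vari\'et\'es lin\'eaires lacunaires et leurs applications,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 45 (1928), 255--346.

\bibitem{ER} A. Eremenko and L. A. Rubel, On the zero sets of certain entire
functions, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2401--2404.

\bibitem{EXZ} A. Eremenko, Z. Xu and T. Zhang, The modified Cartan conjecture,
arXiv:2609.23674 (2026).

\bibitem{Hay} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press,
Oxford, 1964.

\bibitem{HN} J. Huang and T.-W. Ng, Linear $q$-difference, difference and
differential operators preserving some $\cA$-entire functions,
arXiv:2211.07856 (2022).

\bibitem{Lev} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions},
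Amer. Math. Soc., Providence, 1964.

\bibitem{LO} B. Ja. Levin and I. V. Ostrovskii, The dependence of the growth
of an entire function on the distribution of the zeros of its derivatives,
\emph{Amer. Math. Soc. Transl.} (2) 32 (1963), 323--357.

\bibitem{Nev} R. Nevanlinna, \emph{Le th\'eor\`eme de Picard--Borel et la
th\'eorie des fonctions m\'eromorphes}, Gauthier-Villars, Paris, 1929.

\bibitem{NY} T.-W. Ng and C.-C. Yang, On the zeros of $\sum a_i\exp g_i$,
\emph{Proc. Japan Acad. Ser. A Math. Sci.} 73 (1997), 137--139.

\bibitem{Ros} J. Rossi, A halfplane version of a theorem of Borel, in
\emph{Holomorphic Functions and Moduli I}, Springer, New York, 1988, 111--118.

\bibitem{Rud} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed.,
McGraw-Hill, New York, 1987.

\bibitem{Tsu} M. Tsuji, On Borel's directions of meromorphic functions of
finite order, \emph{T\^ohoku Math. J.} (2) 2 (1950), 97--112.

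\end{thebibliography}

\end{document}
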